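\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On the Complexity of Guided Interval Fusion:\\ A Short Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We revisit \emph{guided interval fusion}, the variant of list ranking for which
Jacob, Lieber and Sitchinava proved a lower bound of $\Omega(\log^2 N)$ parallel
I/Os in the parallel external memory (PEM) model.

We prove their theorem by a single count: an instance that is solved quickly has
a short description. The proof uses no conditional distributions and no tail
inequalities. It covers randomized algorithms and every block size. It also
extends the bound from $P=M=\sqrt N$ to all polynomially related numbers of
processors $P$ and cache sizes $M$ with $PM=N$.
\end{abstract}

\section{Introduction}

Many parallel algorithms for large graphs rest on \emph{list ranking}, the task
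of finding the position of every element of a linked list. The usual method
contracts the list in logarithmically many rounds by merging neighbors, and it
leads to optimal PRAM algorithms~\cite{AM}. When data moves in blocks, even
bringing neighbors together is expensive. In the external memory model of
Aggarwal and Vitter~\cite{AV}, this ties list ranking to permuting~\cite{Chiang}.

In distributed models such as BSP~\cite{Valiant} and MapReduce~\cite{KSV}, one
communication round suffices for permuting, and the question is whether
logarithmically many rounds of contraction are necessary. For related
connectivity problems, bounds of this kind are known for restricted algorithms:
Beame et al.~\cite{BKS} treat algorithms that route tuples, and Im and
Moseley~\cite{IM} treat algorithms that route paths.

The \emph{parallel external memory} (PEM) model of Arge et al.~\cite{AGNS} has
$P$ processors with caches of size $M$, which communicate through a shared memory
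in blocks of size $B$. Jacob, Lieber and Sitchinava~\cite{JLS} showed that here
the cost of permuting and the number of rounds can multiply. In their
\emph{guided interval fusion} (GIF) problem, $N$ unit intervals stored in an
unknown order have to be fused into one, and an adversary discloses adjacencies
only as the fusion progresses. Their main theorem~\cite[Sect.~4]{JLS} states that
for $P=M$, $B=M/2$ and $N=PM$, every randomized algorithm needs
$\Omega(\log^2N)$ parallel I/Os in expectation, which is tight. The result also
appears in Lieber's thesis~\cite{Lieber}, which we know only through the summary
in~\cite{SPS}. We are aware of no other proof.

The proof in~\cite{JLS} divides a run into stages according to its progress. For
each stage it selects pairs of intervals to trace and records their locations in
a multigraph. It separates the subtrees that the algorithm can identify from
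those it cannot, argues that the traced pairs still form a random matching, and
bounds the edge multiplicities by Hoeffding's inequality. Fusions that succeed by
chance are accounted for separately. Any argument of this form has to control the
distribution of the instance given all that the algorithm has seen, including its
failed attempts to fuse.

\subsection{Our Contributions}

We give a self-contained proof of the GIF lower bound that never considers this
distribution. Section~\ref{sec:model} recalls the model. In
Section~\ref{sec:bound} we divide a fast run into epochs of fixed length. Many
pairs of neighbors must then be fused in an epoch at whose start they had not
been disclosed. We cut the list at these pairs and forget the order of the
pieces. The order can be recovered cheaply by replaying the algorithm, because
few intervals can meet within one epoch. Hence few instances have a fast run.

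The argument needs only $P\le N^{1-\varepsilon}$ and $PM^2\le N^{2-\varepsilon}$
for a constant $\varepsilon>0$. In particular, it covers $N=PM=M^c$ for every
constant $c>1$. In~\cite{JLS} the case $c=2$ is proved, and an extension to
$c>3/2$ is mentioned without proof. The probability of a fast run drops from
$1/M$ to $2^{-N^{6/7}}$, and the $\Omega(\log N)$ round bound of~\cite{JLS} for
BSP and MapReduce follows without a simulation. The permuting bounds and the list
ranking algorithm of~\cite{JLS} are separate results, which we neither use nor
revisit.

Several ingredients are borrowed. The uniform input distribution is that
of~\cite{JLS}. So are the observations behind Lemmas~\ref{lem:lucky}
and~\ref{lem:sources}, namely that a disclosure requires progress one level
below, and that one I/O increases the possible meetings only by a constant
factor. Counting runs against permutations is the method of~\cite{AV}. Decoding
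a permutation by replaying an algorithm is the compression technique of Gennaro
and Trevisan~\cite{GT}. Chung et al.~\cite{CHS} used compression for round lower
bounds in the random oracle model, and~\cite{MMR} surveys encoding arguments in
general.

\section{Modeling}
\label{sec:model}

The machine and the problem are those of~\cite{JLS}. We write
$[n]=\{1,\dots,n\}$, and logarithms are binary.

\begin{definition}
The \emph{interval PEM} has $P$ processors, each with a cache of $M$ cells, and
an unbounded shared memory divided into blocks of $B\le M$ cells. A cell holds at
most one \emph{atom}, which represents a closed interval. In a \emph{parallel
I/O}, each processor may read or write one block. Reads return the content from
before the I/O, and no two processors write the same block.

Within a cache, atoms can be copied and deleted, and one can \emph{attempt to
fuse} any two atoms. The attempt succeeds if their intervals intersect, and it
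then creates an atom representing the union. These local operations are free.
\end{definition}

We refer to both caches and blocks as \emph{containers}.

Let $N=2^h$. An \emph{instance} is a permutation $w=w_1\cdots w_N$ of the
\emph{names} $1,\dots,N$. The input atom named $x$ starts in cell $x$ of the
shared memory, and the atom named $w_p$ represents $[p-1,p]$. The \emph{word} of
an interval $[a,b]$, or of an atom representing it, is $w_{a+1}\cdots w_b$. The
points $p\in[N-1]$ are the \emph{boundaries}, and the \emph{link} of $p$ is the
pair $(w_p,w_{p+1})$.

For $0\le p\le N$, the \emph{level} $\ell(p)$ is the largest $j\le h$ such that
$2^j$ divides $p$. Up to an additive constant, this is the level of a boundary in
the binary guide tree of~\cite{JLS}. Only $0$ and $N$ have level $h$.

\begin{definition}
In the \emph{guided interval fusion problem}, the algorithm has to create an atom
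representing $[0,N]$. A \emph{guide} inspects first the input atoms and then each
new atom. If the atom represents $[a,b]\ne[0,N]$ and neither endpoint has been
revealed, the guide \emph{reveals} the endpoint of smaller level ($a$ in case of
a tie) by announcing its link.
\end{definition}

An algorithm is a central unit of unlimited computational power that issues local
operations and parallel I/Os one after another. It does not see the intervals. It
does see the announced links and the outcome of every attempt to fuse, and it may
make any number of attempts. We also show it the word of every atom, which can
only help it. A run that never finishes has infinite cost.

\section{A Counting Lower Bound for Guided Interval Fusion}
\label{sec:bound}

Fix a constant $0<\varepsilon<1$, let $N$ be sufficiently large in terms of
$\varepsilon$, and assume
\begin{equation}
\label{eq:range}
P\le N^{1-\varepsilon}\qquad\text{and}\qquad PM^2\le N^{2-\varepsilon}.
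\end{equation}
The setting $P=M=\sqrt N$ of~\cite{JLS} satisfies this with $\varepsilon=1/2$.
Put
\[
s=\lfloor \varepsilon h/7\rfloor,\qquad L=2^s\le N^{\varepsilon/7},\qquad k=N/L.
\]

Fix a deterministic algorithm, and call an instance \emph{fast} if the algorithm
finishes it with at most $s^2$ parallel I/Os. We divide the run on a fast
instance into \emph{epochs} $0,\dots,s-1$ of at most $s$ parallel I/Os each.
Epoch $0$ begins before the guide inspects the input, and epoch $i\ge1$ begins
just before I/O number $is+1$. Epochs after the end of the run are empty.

\subsection{Lucky Boundaries}

A boundary $p$ is \emph{solved} by the fusion that creates the first atom with
$p$ in its interior. The two operands of this fusion necessarily have the form
$[a,p]$ and $[p,b]$. On a fast instance, every boundary $p$ is solved in some
epoch $t(p)\le s-1$.

\begin{definition}
A boundary $p$ is \emph{lucky} if it is not revealed in any epoch before~$t(p)$.
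\end{definition}

Without luck, an algorithm advances by only one level per epoch.

\begin{lemma}
\label{lem:lucky}
On a fast instance, each of the $k$ open segments $((j-1)L,\,jL)$, $j\in[k]$,
contains a lucky boundary.
\end{lemma}

\begin{proof}
Among the boundaries $p$ in the segment that satisfy $t(p)\le\ell(p)$, choose one
with minimum $t(p)$. Such boundaries exist, since the midpoint has level $s-1$.

Suppose that an atom $[a,b]$ causes $p$ to be revealed in an epoch before $t(p)$.
Then $\ell(p)\ge t(p)\ge1$. The guide reveals an endpoint of minimum level, so
$a$ and $b$ are both multiples of $2^{\ell(p)}$. Hence one of the two points
$q=p\pm2^{\ell(p)-1}$ is interior to $[a,b]$, and
\[
t(q)\le t(p)-1\le\ell(p)-1=\ell(q).
\]
As $p$ has distance at least $2^{\ell(p)}$ from both ends of the segment, $q$
lies in the segment too. This contradicts the choice of $p$.
\qed
\end{proof}

Within one epoch, a processor draws on only a few containers.

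\begin{lemma}
\label{lem:sources}
For each epoch $i$ and each processor $r$ there is a list $S_{i,r}$ of $L$
containers with the following property. If $r$ solves $p$ in epoch $i$, then at
the beginning of that epoch these containers hold an atom with right endpoint $p$
and an atom with left endpoint $p$.
\end{lemma}

\begin{proof}
At the beginning of the epoch, set $S(c)=\{c\}$ for every container $c$. Whenever
an I/O transfers atoms from $c'$ to $c$, add to $S(c)$ the set $S(c')$ from
before that I/O. A fused atom inherits its left endpoint from an operand, and
likewise its right endpoint. So, by induction, every left (right) endpoint of an
atom in $c$ was, at the beginning of the epoch, a left (right) endpoint of an
atom in a container of $S(c)$. This applies in particular to the operands $[a,p]$
and $[p,b]$ that solve $p$.

In a parallel I/O, each container receives atoms from at most one other
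container, so $\max_c|S(c)|$ at most doubles. Thus all sets end the epoch with at
most $2^s=L$ elements. Let $S_{i,r}$ list the final set of the cache of $r$,
padded with repetitions.
\qed
\end{proof}

\subsection{Encoding the Fast Instances}

Given a fast instance, choose a lucky boundary $p_j$ in the $j$-th segment for
each $j\in[k]$, and call these boundaries the \emph{cuts}. With $p_0=0$ and
$p_{k+1}=N$, they divide $[0,N]$ into the \emph{pieces} $[p_j,p_{j+1}]$,
$0\le j\le k$. The only multiple of $L$ in piece $j$ is $jL$. The \emph{shape} of
this piece is the triple
\[
\bigl(jL-p_j,\ p_{j+1}-jL,\ \ell(jL)\bigr)\in\{0,\dots,L-1\}^2\times[h].
\]
The shape determines the length of the piece. It also determines the levels of
all its points, because $\ell(jL\pm d)=\ell(d)$ for $0<d<L$.

If processor $r$ solves the cut $p$ in epoch $i$, the \emph{address} of $p$ is
$(i,r,\alpha,\beta)$. Here $\alpha,\beta\in[L]\times[M]$ locate the two atoms of
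Lemma~\ref{lem:sources}, each by an entry of $S_{i,r}$ and a cell of that
container. The last name in the word of the first atom and the first name in the
word of the second form the link of $p$. In particular, different cuts have
different addresses.

\begin{definition}
The \emph{code} of a fast instance consists of
\begin{enumerate}
\item[(a)] the unordered set of the $k+1$ pairs (word, shape) of its pieces,
\item[(b)] the lists $S_{i,r}$, and
\item[(c)] the unordered set of the $k$ addresses of its cuts.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:decode}
A fast instance is determined by its code.
\end{lemma}

\begin{proof}
Part (a) gives the links of all boundaries other than the cuts. For each name, it
also gives the levels of the left and right endpoints of that input atom. We
replay the run, keeping track of the word in every cell and of the links
announced so far. The initial contents of the cells, as words, do not depend on
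the instance.

On reaching the beginning of epoch $i$, we use (b) and (c) to read off from the
cells the links of all cuts with $t(p)=i$. The links that we still do not know
belong to cuts with $t(p)>i$. Cuts are lucky, so these are neither solved nor
revealed by the end of epoch $i$. Therefore:
\begin{quote}
$(*)$ We know the link of every boundary that is solved or revealed by the end of
epoch $i$.
\end{quote}
The algorithm is deterministic, so to replay epoch $i$ it suffices to supply the
two kinds of answers that it receives.

\emph{Attempts to fuse.} If the two words share a name, the attempt succeeds, and
aligning the words at that name gives the new word. Otherwise, it succeeds
exactly if the last name of one word and the first name of the other form a link,
and the new word is then their concatenation. In that case the boundary is solved
by this attempt at the latest, so we know the link by $(*)$. Hence it is correct
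to report failure whenever no known link joins the two words.

\emph{Announcements.} The first and last names in the word of an atom tell us the
levels of its endpoints and, by comparison with the links announced so far,
whether either endpoint has been revealed. So we know on which side, if any, the
guide reveals a boundary. By $(*)$ its link is among those we know. It is the
only link that ends in the first name (for the left side) or begins with the last
name (for the right side).

The replay ends with the atom $[0,N]$, whose word is the instance.
\qed
\end{proof}

Forgetting the order of the pieces saves a factor of about $k$ per cut, while the
set of addresses costs about $PM^2/k$ per cut. Since $k$ is close to $N$, the
saving is larger by~\eqref{eq:range}. Appendix~\ref{app:count} carries out this
count, which gives:

\begin{lemma}
\label{lem:count}
There are at most $2^{-k}N!$ codes.
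\end{lemma}

\subsection{Randomization and the Distributed Models}

\begin{theorem}
\label{thm:main}
Fix $0<\varepsilon<1$, let $N$ be a sufficiently large power of two, and let $P$,
$M$ and $B\le M$ satisfy~\eqref{eq:range}. On a uniformly random GIF instance of
size $N$, every randomized algorithm for the interval PEM needs more than
$\lfloor\frac{\varepsilon}{7}\log N\rfloor^2$ parallel I/Os with probability at
least $1-2^{-N^{6/7}}$.

Its expected number of parallel I/Os is therefore $\Omega(\log^2N)$, both on a
random instance and on some fixed instance. In particular, this holds for $P=M$,
$B=M/2$ and $N=PM$.
\end{theorem}

\begin{proof}
Once its random bits are fixed, the algorithm is deterministic. By
Lemmas~\ref{lem:decode} and~\ref{lem:count}, at most a fraction
$2^{-k}\le2^{-N^{6/7}}$ of the $N!$ instances are then fast. Averaging over the
random bits gives the first claim. So the expected cost on a random instance is
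at least $s^2/2$, and the expected cost on some instance is at least this
average. For the last claim, take $\varepsilon=1/2$.
\qed
\end{proof}

For BSP and MapReduce, let each of the $P$ processors hold at most $M$ atoms,
with the input atoms placed according to their names. We allow a communication
round to redistribute and copy atoms in any way that respects this capacity.

\begin{theorem}
Under~\eqref{eq:range}, and in particular for $P=\Theta(M)=\Theta(\sqrt N)$,
every randomized BSP or MapReduce algorithm for GIF needs $\Omega(\log N)$
communication rounds in expectation on a uniformly random instance.
\end{theorem}

\begin{proof}
Call an instance fast if it takes fewer than $s$ rounds, and let epoch $i\ge1$
begin just after round $i$. Within an epoch, all fusions precede all
communication. So Lemma~\ref{lem:sources} holds with $S_{i,r}$ consisting of the
memory of $r$ alone, repeated $L$ times. The rest of the proof is unchanged.
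\qed
\end{proof}

As in~\cite{JLS}, these bounds depend on the indivisibility of atoms and on the
guide. They do not give a lower bound for unrestricted list ranking.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:count}}
\label{app:count}

We show that there are at most $2^{-k}N!$ codes by counting the three parts
separately. Recall that $k=N/L$, that $L\le N^{\varepsilon/7}$, that
$s\le h=\log N$, and that $N$ is large.

\smallskip\noindent
(a) The $k+1$ pairs are distinct, so they can be listed in $(k+1)!$ orders. Such
a listing is determined by its sequence of shapes together with the concatenation
of its words, which is a permutation of $[N]$. There are at most $hL^2\le k$
shapes. So the number of possibilities is at most
\[
\frac{N!\,(hL^2)^{k+1}}{(k+1)!}\le\frac{N!\,(hL^2)^k}{k!}.
\]

\noindent
(b) By renaming blocks, we may assume that the algorithm takes fresh blocks of
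the shared memory in consecutive order. All fast runs then stay within the same
set of at most $P+N+Ps^2\le2N$ containers. The lists have $sPL$ entries in total,
so there are at most $(2N)^{sPL}$ possibilities. This is at most $2^k$, because
\[
\frac{(h+1)\,sPL}{k}\le(h+1)\,sL^2N^{-\varepsilon}\le1.
\]

\noindent
(c) The addresses form a $k$-element subset of a set of size $sP(LM)^2$. This
leaves at most $(sPL^2M^2)^k/k!$ possibilities.

\smallskip
We multiply the three bounds, divide by $N!$, and use $k!\ge(k/e)^k$
and~\eqref{eq:range}:
\[
\frac{(2hsL^4PM^2)^k}{(k!)^2}
\le\left(\frac{2e^2hs\,L^6PM^2}{N^2}\right)^{k}
\le\left(2e^2h^2N^{-\varepsilon/7}\right)^{k}
\le2^{-k}.
\]
This proves the lemma.
\qed

\end{document}
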